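\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{bbm}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\sdto}{\overset{\cL(\mu)}{\Longrightarrow}}
\newcommand{\RV}{$(\mathrm{RV}_{\alpha,\beta})$}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Invariance principle for occupation time processes of intermittent maps, without mixing or regular variation}
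\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find a necessary and sufficient condition for the joint process of occupation and waiting times of an infinite ergodic transformation to be asymptotically equal in law to that of a renewal process. Neither mixing nor regular variation is assumed. Under this condition we determine all subsequential limits. We also characterize the transformations satisfying Sera's functional limit theorem, for every index $\alpha\in[0,1]$. The condition follows from $L^1$-compactness of the entrance densities, and it holds for interval maps with convex indifferent branches, whatever their order of tangency.
\end{abstract}

\section{Introduction}

An orbit of an interval map with indifferent fixed points alternates between long laminar phases near these points and short chaotic bursts. Such maps have served as models of intermittency since Pomeau--Manneville \cite{PM}. When the invariant measure is infinite, the time spent in each phase remains random on large scales. This paper asks when it is distributed as if the laminar phases were independent.

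We begin with an example. Let $T$ be a map of $[0,1]$ with two full smooth branches, the first convex and the second concave, and with indifferent fixed points at $0$ and $1$. Let $A_1,A_2$ be small neighborhoods of these points and let $Y$ be the rest of the interval. Write $S_A(t)$ for the time spent in $A$ up to time $t$, and $G_Y(t)$, $D_Y(t)$ for the last visit to $Y$ before $t$ and the first one after $t$. If $T$ is symmetric and $Tx-x\sim x^3$ at $0$, as for the usual conjugate of Boole's transformation, then Sera \cite{S20} showed that
\begin{align}\label{intro}
 \Big(\frac{S_{A_1}(nt)}{n},\ \frac{S_{A_2}(nt)}{n},\ \frac{S_Y(nt)}{b_n},\ \frac{G_Y(nt)}{n},\ \frac{D_Y(nt)}{n}:t\geq0\Big)
\end{align}
converges in law, with $b_n$ a multiple of $\sqrt n$. The limit consists of the occupation times of the two half-lines, the local time, and the zeros straddling $t$ of a Brownian motion. His general theorem treats $d$ rays, and its limit comes from a skew Bessel process. It has two hypotheses: the wandering rates vary regularly with index $1-\alpha$, where $0<\alpha<1$, and the excursion lengths are exponentially continued fraction mixing. It does not apply if $Tx-x$ behaves like $x^2$ or $e^{-1/x}$, or oscillates between $x^3$ and $x^4$.

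We remove both hypotheses. We introduce a condition (AR), \emph{asymptotic regeneration}, which concerns only the correlation between a single excursion and the path that follows it. Our results are as follows.
\begin{itemize}
\item The process \eqref{intro} is asymptotically equal in law to the one built from independent excursions \emph{if and only if} (AR) holds (Theorem \ref{thm:ip}).
\item Under (AR), every subsequential limit is the occupation process of a family of independent subordinators, and we say which ones occur (Theorem \ref{thm:points}).
\item For each $\alpha\in[0,1]$, the functional limit theorem with index $\alpha$ holds \emph{if and only if} (AR) and regular variation both hold (Theorem \ref{thm:flt}).
\item (AR) follows from $L^1$-compactness of the entrance densities, or from mixing at any rate together with the absence of clusters. For one ray it holds for every uniform set of a pointwise dual ergodic transformation (Theorem \ref{thm:crit}). For two rays, even a Darling--Kac set is not enough (Example \ref{ex:DK}).
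\item (AR) holds for all the interval maps above, and for maps without a Markov partition, with no assumption on the order of tangency (Theorem \ref{thm:int}).
\end{itemize}
We obtain convergence in the Skorokhod $J_1$-topology when $\alpha>0$. In general we use pointwise convergence of monotone paths at continuity points, since $J_1$-convergence is false when $\alpha=0$. We only consider linear scaling of time.

We next place these results among earlier studies. The marginal laws of the coordinates of \eqref{intro} were found by Aaronson \cite{A81} and Thaler \cite{T98,T02}. Thaler--Zweim\"uller \cite{TZ}, Zweim\"uller \cite{Z07} and Kocheim--Zweim\"uller \cite{KZ} derived marginal laws from convergence or compactness of entrance densities. Sera--Yano \cite{SY} assumed $L^1$-compactness and regular variation, and obtained the law of $(S_{A_j}(n)/n)_j$ for $\alpha\in[0,1]$, together with a converse. Functional limits for $S_Y$ alone are due to Aaronson \cite{A86} and Owada--Samorodnitsky \cite{OS}. The joint functional limit of \cite{S20} rests on the stable limit theorem of Tyran-Kami\'nska \cite{Ty}, who also characterized stable functional limits through point processes; see \cite{KPZ} for Gibbs--Markov maps. Later work treats tied-down limits \cite{AS}, large deviations \cite{S24} and empirical measures \cite{CMT}, again under regular variation. Without it, Kevei--Terhesiu \cite{KT} obtained subsequential limits of $S_Y(n)$ for semistable return times.

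Our method starts from the double Laplace transform of \cite{SY}, where stationarity gives an equation for its expectation. We regard the Laplace transforms of the whole path as random variables. They satisfy an affine recursion, so their mixed moments solve a triangular system, as for exponential functionals of L\'evy processes \cite{CPY}. These moments determine the law of the path. Solving the system gives the sufficiency of (AR), and inverting it gives the necessity. The idea that stationarity and a one-step loss of memory force independence comes from the theory of hitting and return times; see Hirata--Saussol--Vaienti \cite{HSV} and especially Zweim\"uller \cite{Z22}.

The paper is arranged as follows. Section \ref{sec:not} fixes the setting and Section \ref{sec:lim} describes the limit processes. The results are stated in Section \ref{sec:main}. Section \ref{sec:paths} collects facts about paths. Theorem \ref{thm:ip} is proved in Section \ref{sec:ip}, the other general results in Section \ref{sec:cons}, and the application to interval maps in Section \ref{sec:int}.

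\section{Notations and assumptions in a general setting}\label{sec:not}

Throughout, $T$ is a conservative, ergodic, measure preserving transformation (CEMPT) of a $\sigma$-finite measure space $(X,\cB,\mu)$ with $\mu(X)=\infty$. We write $\sigma[F]$ or $\sigma(F)$ for $\int F\,\rd\sigma$. The following is our only standing assumption. For $d=1$ it merely asks for a set of finite positive measure.

\begin{Ass}[Dynamical separation]\label{ass:sep}
The space $X$ is the disjoint union of measurable sets $Y,A_1,\dots,A_d$, where $0<\mu(Y)<\infty$ and $A_i\cap T^{-1}A_j=\emptyset$ for $i\neq j$.
\end{Ass}

For $A\in\cB$ and $t\geq0$, put
\begin{gather*}
 S_A(t):=\sum_{1\leq k\leq t}\one_A\circ T^k,\qquad
 G_A(t)(x):=\max\{1\leq k\leq t:T^kx\in A\},\\
 D_A(t)(x):=\min\{k>t:T^kx\in A\},
\end{gather*}
with $\max\emptyset=0$. Let $\varphi:=D_Y(0)$, $T_Y:=T^\varphi$ and $\mu_Y:=\mu(\cdot\cap Y)/\mu(Y)$. The map $T_Y$ preserves $\mu_Y$ and is ergodic. Put $\ell_j:=S_{A_j}(\varphi)$ and $\ell:=(\ell_1,\dots,\ell_d)$. At most one $\ell_j$ is nonzero, and $|\ell|:=\sum_j\ell_j=\varphi-1$. Let $\cF$ be the $\sigma$-field on $Y$ generated by $(\ell\circ T_Y^k)_{k\geq0}$.

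For $s>0$, define the \emph{entrance measures} on $Y$ and the \emph{wandering rates} by
\begin{align*}
 \kappa_{j,s}(B):=\int_Y(\ell_j\wedge s)\,\one_B\circ T_Y\,\rd\mu,\qquad
 w_j(s):=\kappa_{j,s}(Y),\qquad w:=\sum_{j=1}^dw_j.
\end{align*}
The formula $\mu(B)=\int_Y\sum_{k<\varphi}\one_B\circ T^k\,\rd\mu$ (see \cite[\S1.5]{A97}) gives
\[
 \kappa_{j,n}(B)=\mu(A_j\cap\{\varphi\leq n\}\cap T_Y^{-1}B),\quad n\geq1.
\]
Thus $w_j$ and $w$ differ from the wandering rates of \cite{SY,S20} by bounded amounts. The function $w$ is concave, $w(s)\to\infty$ and $w(s)/s\to0$. Hence
\[
 b_n:=\frac{n\,\mu(Y)}{w(n)}\quad\text{satisfies}\quad b_n\to\infty,\quad b_n/n\to0.
\]

\begin{Def}[Regular variation]
Let $\alpha\in[0,1]$ and let $\beta=(\beta_1,\dots,\beta_d)$ be a probability vector. Condition \RV{} says that $w$ is regularly varying of index $1-\alpha$ at $\infty$ and that $w_j(n)/w(n)\to\beta_j$ for each $j$.
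\end{Def}

Let $\bW$ be the set of right-continuous paths $\omega:[0,\infty)\to[0,\infty]^{d+3}$ with non-decreasing coordinates. We name the coordinates $(Z_1,\dots,Z_d,L,G,D)$. By Helly's theorem, $\bW$ is compact for the metric
\[
 \rho(\omega,\omega'):=\sum_{i=1}^{d+3}\int_0^\infty\big|e^{-\omega_i(t)}-e^{-\omega_i'(t)}\big|e^{-t}\,\rd t .
\]
Convergence in $\bW$ is the same as convergence at every continuity point $t>0$ of the limit. We study the $\bW$-valued random variables
\[
 W_n:=\bigg(\Big(\frac{S_{A_j}(nt)}{n}\Big)_{j=1}^d,\ \frac{S_Y(nt)}{b_n},\ \frac{G_Y(nt)}{n},\ \frac{D_Y(nt)}{n}:t\geq0\bigg).
\]
The path $W_n$ is a function of $(\ell\circ T_Y^k)_{k\geq0}$. Let $W_n^*$ be the same function of an i.i.d.\ sequence $(\ell_k^*)_{k\geq0}$ whose terms have the law of $\ell$ under $\mu_Y$. We write $P_n$ for the law of $W_n$ under $\mu_Y$ and $P_n^*$ for the law of $W_n^*$. The notation $W_n\sdto W$ means convergence in law under every probability measure $\nu\ll\mu$.

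Let $E:=\{1,\dots,d\}\times[0,\infty]$, with points $(j,r)$, and let $\chi(j,r):=r\wedge1$. Set $e_n:=(j,\ell_j/n)$ if $\ell_j>0$, and $e_n:=(1,0)$ if $\ell=0$. Since $b_n\mu_Y[\chi(e_n)]=1$, the formulae
\begin{align*}
 \Pi_n(f)&:=b_n\,\mu_Y[\chi(e_n)f(e_n)],\\
 Q_n(f\otimes F)&:=b_n\,\mu_Y[\chi(e_n)f(e_n)\,F(W_n\circ T_Y)]
\end{align*}
define probability measures on $E$ and on $E\times\bW$. Put $C_n:=Q_n-\Pi_n\otimes P_n$.

\begin{Def}[Asymptotic regeneration]
Condition (AR) says that
\[
 C_n(f\otimes F)=b_n\,\mathrm{Cov}_{\mu_Y}\big(\chi(e_n)f(e_n),\ F(W_n\circ T_Y)\big)\underset{n\to\infty}{\to}0
\]
for all $F\in C(\bW)$ and all $f\in C(E)$ with $f(1,\infty)=\dots=f(d,\infty)$.
\end{Def}

In words, choose the first excursion with weight $|\ell|\wedge n$. Then what follows it should look like a fresh start from $\mu_Y$, whatever the ray and the length of that excursion. Nothing is required about conditioning on two or more excursions.

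We will often use the functions $f_{j,s}(i,r):=\one_{\{i=j\}}(r\wedge s)/(r\wedge1)$, $s>0$, extended to $r=0$ by continuity. They satisfy
\begin{align}\label{fjs}
 \Pi_n(f_{j,s})=\frac{w_j(sn)}{w(n)},\qquad Q_n(f_{j,s}\otimes F)=\frac{\kappa_{j,sn}[F(W_n)]}{w(n)}.
\end{align}
Their span is dense in $C(E)$. Indeed, it is enough to approximate an $f$ which on each ray is constant near $0$ and near $\infty$, and for this we interpolate $\chi f$ piecewise linearly.

\section{Occupation processes of subordinators on multiray}\label{sec:lim}

Let $\Pi$ be a probability measure on $E$. Let $\eta_1,\dots,\eta_d$ be independent subordinators with Laplace exponents
\[
 \Phi_j(q):=\int_{[0,\infty]}\frac{1-e^{-qr}}{r\wedge1}\,\Pi(\{j\}\times\rd r),\quad q>0.
\]
Thus $\eta_j$ has drift $\Pi(\{(j,0)\})$ and jumps to $\infty$ at rate $\Pi(\{(j,\infty)\})$. With $\eta:=\sum_j\eta_j$, set
\begin{gather*}
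 L(t):=\inf\{s:\eta(s)>t\},\qquad G(t):=\eta(L(t)-),\qquad D(t):=\eta(L(t)),\\
 Z_j(t):=\eta_j(L(t)-)+\min\{t-G(t),\,\Delta\eta_j(L(t))\}.
\end{gather*}
We denote by $W^\Pi$ the right-continuous version of $(Z_1,\dots,Z_d,L,G,D)$. We call $\Pi$ \emph{proper} if $\eta$ is finite and strictly increasing. In that case $Z_j$ and $L$ are continuous and vanish at $0$, and the closed range of $\eta$ has no isolated points.

Define $\Pi_{\alpha,\beta}$ by $\Pi_{\alpha,\beta}(f_{j,s})=\beta_js^{1-\alpha}$, and write $W^{(\alpha,\beta)}$ for the corresponding process. Its exponents are $\Phi_j(q)=\Gamma(2-\alpha)\beta_jq^\alpha$. There are three cases.
\begin{itemize}
\item If $0<\alpha<1$, then $Z_j$, $\Gamma(2-\alpha)L$, $G$ and $D$ are the occupation times, the local time and the straddling zeros of the skew Bessel process of dimension $2-2\alpha$ and skewness $\beta$. This is the limit in \cite{S20}, whose normalizing constant is asymptotic to $b_n/\Gamma(2-\alpha)$; see also \cite{BPY}.
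\item If $\alpha=1$, then $W^{(1,\beta)}(t)=(\beta t,t,t,t)$.
\item If $\alpha=0$, then $W^{(0,\beta)}(t)=((t\one_{\{J=j\}})_j,\zeta,0,\infty)$, where $J$ has law $\beta$ and $\zeta$ is an independent exponential variable of mean one.
\end{itemize}
The measure $\Pi_{\alpha,\beta}$ is proper exactly when $\alpha>0$. By \eqref{fjs}, condition \RV{} is equivalent to $\Pi_n\to\Pi_{\alpha,\beta}$.

\begin{Lem}\label{lem:dl}
For $p>0$, $z,\theta_j\geq0$ and $q_j:=p+\theta_j$,
\begin{align}\label{dl}
 \bE\int_0^\infty pe^{-pt-\sum_j\theta_jZ_j(t)-zL(t)}\,\rd t=\frac{p\sum_j\Phi_j(q_j)/q_j}{z+\sum_j\Phi_j(q_j)}.
\end{align}
The law of $W^\Pi$ determines $\Pi$.
\end{Lem}

\begin{proof}
Let $\delta$ be the drift of $\eta$ and $M_s:=e^{-zs-\sum_jq_j\eta_j(s-)}$. Since $\sum_jZ_j(t)=t$, the integral equals
\[
 p\delta\int_0^\infty M_s\,\rd s+p\sum_j\sum_sM_s\,\frac{1-e^{-q_j\Delta\eta_j(s)}}{q_j}.
\]
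The compensation formula gives \eqref{dl}. Varying $z$, we recover both $\sum_j\Phi_j(q_j)$ and $\sum_j\Phi_j(q_j)/q_j$ for all $q\in(0,\infty)^d$. The first sum determines each $\Phi_j$ up to an additive constant, and the second determines the constants. The L\'evy--Khintchine representation then gives $\Pi$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Limit theorems in the general setting}

In this subsection $T$ is any CEMPT satisfying Assumption \ref{ass:sep}.

\begin{Thm}[Invariance principle]\label{thm:ip}
The following are equivalent.
\begin{itemize}
\item[\rm(i)] Condition {\rm(AR)} holds.
\item[\rm(ii)] For some probability measure $\nu\ll\mu$,
\begin{align}\label{merge}
 \nu[F(W_n)]-\bE[F(W_n^*)]\underset{n\to\infty}{\to}0\quad\text{for all }F\in C(\bW).
\end{align}
\item[\rm(iii)] \eqref{merge} holds for every probability measure $\nu\ll\mu$.
\end{itemize}
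\end{Thm}

Below, $D([0,\infty),\bR^{d+3})$ carries the $J_1$-topology.

\begin{Thm}[Limit points]\label{thm:points}
Suppose that {\rm(AR)} holds, and let $\nu\ll\mu$ be a probability measure.
\begin{itemize}
\item[\rm(1)] Along any subsequence, $W_n$ converges in law under $\nu$ if and only if $\Pi_n$ converges weakly. If $\Pi_n\to\Pi$ along the subsequence, then $W_n\sdto W^\Pi$ along it in $\bW$, and also in $D([0,\infty),\bR^{d+3})$ if $\Pi$ is proper.
\item[\rm(2)] The whole sequence $W_n$ converges in law under $\nu$ if and only if \RV{} holds for some $\alpha\in[0,1]$ and some $\beta$.
\end{itemize}
\end{Thm}

\begin{Thm}[Functional limit theorem]\label{thm:flt}
Let $\alpha\in[0,1]$ and let $\beta$ be a probability vector. Then $W_n\sdto W^{(\alpha,\beta)}$ in $\bW$ if and only if {\rm(AR)} and \RV{} both hold. If $\alpha>0$, the same is true with $D([0,\infty),\bR^{d+3})$ in place of $\bW$.
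\end{Thm}

We turn to criteria for (AR). We say that \emph{long excursions do not cluster} if
\begin{align}\label{N}
 \frac{\kappa_{j,n}[\varphi\circ T_Y^k>\varepsilon n]}{w(n)}\underset{n\to\infty}{\to}0\quad\text{for all $j$, $k\geq0$ and $\varepsilon>0$.}
\end{align}
Let $\gamma(k)$ be the supremum of $|\mu_Y(T_Y^{-k}B\mid\ell=m)-\mu_Y(B)|$ over $B\in\cF$ and all values $m$ of positive probability. Let $\widehat T$ be the transfer operator. The set $Y$ is \emph{uniform} if there are a probability density $u$ and constants $a_n>0$ with $a_n^{-1}\sum_{k=1}^n\widehat T^ku\to1$ in $L^\infty(\mu_Y)$. Darling--Kac sets are uniform, and every pointwise dual ergodic transformation has uniform sets \cite[\S3.7--3.8]{A97}.

\begin{Thm}[Criteria]\label{thm:crit}
Each of the following implies {\rm(AR)}.
\begin{itemize}
\item[\rm(A)] For each $j$, the densities of $\kappa_{j,n}/w(n)$, $n\geq1$, form a relatively compact subset of $L^1(\mu_Y)$.
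\item[\rm(B)] $\gamma(k)\to0$, and \eqref{N} holds.
\item[\rm(C)] $d=1$, and $Y$ is uniform.
\end{itemize}
Conversely, {\rm(AR)} implies \eqref{N}.
\end{Thm}

\begin{Rem}
The mixing hypothesis of \cite{S20} implies (B). It gives $\gamma(k)\to0$, and at gap one it gives $\kappa_{j,n}\leq\mathrm{const}\cdot w(n)\mu_Y$ on $\cF$, whence \eqref{N}. So Theorem \ref{thm:flt} contains the general theorem of \cite{S20}. Condition (A) is the hypothesis of \cite{SY}, except that dividing by $w$ instead of $w_j$ makes it weaker. Thus the hypothesis used there for one marginal law already yields the joint functional limit.
\end{Rem}

The sets can be changed as follows. Let $Y'\subset Y$ with $\mu(Y')>0$, and let $\mu(A_j\triangle A_j')<\infty$ for each $j$. Define $W_n'$ in the same way as $W_n$, using $A_j'$, $Y'$ and $b_n\mu(Y')/\mu(Y)$.

\begin{Prop}\label{prop:sets}
Under {\rm(AR)}, we have $\rho(W_n,W_n')\to0$ in $\nu$-probability for every probability measure $\nu\ll\mu$. Consequently \eqref{merge} and Theorem \ref{thm:points} hold for $W_n'$.
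\end{Prop}

The next two examples satisfy \RV{} but not (AR), so the functional limit theorem fails for them. In both, $0<\alpha<1$, and $\xi_0,\xi_1,\dots$ are the coordinates of a Bernoulli shift $(Y,\mu_Y)$ with $\mu_Y[\xi_0>m]=m^{-\alpha}$ for integers $m\geq1$. The map $T$ is the tower of height $\varphi$ over this shift, and $\mu(Y)=1$.

\begin{Ex}[Mixing is not enough]
Take $d=1$ and $\varphi=\xi_0\vee\xi_1$. Then $\gamma(k)=0$ for $k\geq2$, and $w(n)\sim2n^{1-\alpha}/(1-\alpha)$. But $\kappa_{1,n}[\varphi>n]\geq n\mu_Y[\xi_1>n]=n^{1-\alpha}$, so \eqref{N} fails.
\end{Ex}

\begin{Ex}[A Darling--Kac set is not enough]\label{ex:DK}
Take $d=2$ and $\varphi=\xi_0$. Each $\widehat T^k\one_Y$ is constant on $Y$, so $Y$ is a Darling--Kac set. Put the column above a point of $Y$ in $A_1$ if $\xi_k\leq\xi_0$ for all $1\leq k\leq\lceil\xi_0^\alpha\rceil$, and in $A_2$ otherwise. Then \RV{} holds with $\beta_1=1/e$, and $b_n\sim(1-\alpha)n^\alpha$. Let $f\in C(E)$ be non-negative, nonzero and supported in $\{1\}\times[1,2]$, and let
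\[
 F(\omega):=\int_0^1(1-L(t))^+\min\{1,(D(t)-4)^+\}\,\rd t.
\]
If $f(e_n)>0$, then the next $\lceil n^\alpha\rceil$ return times are at most $2n+1$. For large $n$ this forces $F(W_n\circ T_Y)=0$, so $Q_n(f\otimes F)=0$. On the other hand, $F$ depends only on the return times, which are i.i.d. By Lemma \ref{lem:iid} below,
\[
 \Pi_n(f)P_n(F)\to\Pi_{\alpha,\beta}(f)\,\bE[F(W^{(\alpha,\beta)})]>0.
\]
Hence (AR) fails. Here $\kappa_{1,n}+\kappa_{2,n}=w(n)\mu_Y$. So compactness in (A) cannot be replaced by weak compactness, or even by uniform boundedness.
\end{Ex}

\subsection{Application to interval maps with indifferent fixed points}

Let $T$ be a CEMPT of $[0,1]$ for an infinite, $\sigma$-finite, absolutely continuous measure $\mu$.

\begin{Ass}[Indifferent sources]\label{ass:int}
There are finitely many disjoint open intervals $N_i$, with endpoints $x_i$ and $c_i$, such that $Y:=[0,1]\setminus\bigcup_iN_i$ has finite positive measure and the following hold for each $i$.
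\begin{itemize}
\item[(1)] $T|_{N_i}$ has a $C^1$-extension $T_i$ to $\overline{N_i}$ with $T_ix_i=x_i$ and $T_i'x_i=1$. On $N_i$, the derivative $T_i'$ is greater than $1$ and is non-decreasing in $|x-x_i|$. Moreover $T(N_i)\subset N_i\cup Y$.
\item[(2)] The measure $B\mapsto\mu(Y\cap T^{-1}B)$ on $N_i$ has a positive Lebesgue density $h_i$, which is a regularly varying function of $|x-x_i|$ at $0$, of any index.
\end{itemize}
\end{Ass}

Group the intervals $N_i$ in any way into sets $A_1,\dots,A_d$. Then Assumption \ref{ass:sep} holds. Let $f_i$ be the inverse of $T_i$.

\begin{Thm}\label{thm:int}
Under Assumption \ref{ass:int}, condition {\rm(A)} holds. Hence \eqref{merge} holds for every $\nu\ll\mu$, and Theorem \ref{thm:points} and Proposition \ref{prop:sets} apply. If each $h_i$ has a limit $v_i\in(0,\infty)$ at $x_i$, then
\begin{align}\label{wint}
 w_j(n)=\sum_{i:\,N_i\subset A_j}v_i\sum_{k=0}^{n-1}|f_i^k(c_i)-x_i|+o(w(n)).
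\end{align}
\end{Thm}

\begin{Ex}[Thaler's maps]
The maps in \cite{S20} have finitely many full increasing $C^2$ branches. Each branch has an indifferent fixed point, to the left of which it is strictly concave and to the right of which it is strictly convex. By Thaler \cite{T83}, such a map is a CEMPT, and its invariant density $h$ is continuous and positive away from the fixed points. Let the $N_i$ be small one-sided neighborhoods of the fixed points. Then $h_i=\sum_g(h\circ g)\,g'$, where $g$ runs over the inverse branches that do not fix $x_i$. This sum is continuous and positive at $x_i$.

So Theorem \ref{thm:int} applies to \emph{all} these maps, with no condition on the size of $|Tx-x|$. Since the $N_i$ can be arbitrarily small, Proposition \ref{prop:sets} covers arbitrary disjoint Borel neighborhoods of the fixed points whose union has a complement of positive measure.
\end{Ex}

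\begin{Rem}
For any piecewise $C^1$ map with nonvanishing derivative and invariant density $h$, we have $h_i(x)=\sum h(y)/|T'y|$, summed over $y\in Y\cap T^{-1}\{x\}$. Condition (2) holds as soon as this sum has a positive finite limit at $x_i$. Neither full branches nor a Markov partition are needed.
\end{Rem}

\section{Auxiliary results on paths}\label{sec:paths}

\subsection{Change of the initial law}

The definitions give, almost everywhere on $X$,
\begin{align}
 W_n(t)&=\Big(\Big(\frac{\lfloor nt\rfloor\wedge\ell_j}{n}\Big)_j,\,0,\,0,\,\frac{\varphi}{n}\Big),&&0\leq t<\frac\varphi n,\label{first}\\
 W_n\Big(t+\frac\varphi n\Big)&=W_n(t)\circ T_Y+\Big(\frac\ell n,\,\frac1{b_n},\,\frac\varphi n,\,\frac\varphi n\Big),&&t\geq0.\label{shift}
\end{align}
Translating a monotone $[0,1]$-valued function by $s$ changes it by at most $s$ in $L^1$. Therefore
\begin{align}\label{almost}
 \rho(W_n,W_n\circ T_Y)\leq(d+3)\min\{1,\ 2\varphi/n+1/b_n\}.
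\end{align}
The next lemma is a version of the usual argument for strong distributional convergence; compare \cite{TZ,Z07b,Z22}.

\begin{Lem}\label{lem:forget}
Let $\sigma_n\ll\mu_Y$ be measures with bounded total masses, and suppose that
\begin{itemize}
\item[\rm(i)] $\sigma_n[\varphi\circ T_Y^k>\varepsilon n]\to0$ for all $k\geq0$ and $\varepsilon>0$;
\item[\rm(ii)] $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{B\in\cF}\Big|\frac1K\sum_{k<K}\sigma_n(T_Y^{-k}B)-\sigma_n(Y)\mu_Y(B)\Big|=0$.
\end{itemize}
Then $\sigma_n[F(W_n)]-\sigma_n(Y)P_n(F)\to0$ for all $F\in C(\bW)$. Both hypotheses hold if the densities of the $\sigma_n$ are relatively compact in $L^1(\mu_Y)$. Moreover, for every probability measure $\nu\ll\mu$,
\begin{align}\label{eagleson}
 \nu[F(W_n)]=\nu[F(W_n\circ T_Y)]+o(1)=P_n(F)+o(1).
\end{align}
\end{Lem}

\begin{proof}
The function $F$ is uniformly continuous. By \eqref{almost} and (i), we have $\sigma_n[|F(W_n)-F(W_n)\circ T_Y^k|]\to0$ for each $k$. Average over $k<K$ and use (ii), noting that $F(W_n)$ is $\cF$-measurable on $Y$. This proves the first assertion.

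A relatively compact family is uniformly integrable, which gives (i). By the mean ergodic theorem, the Ces\`aro averages of the transfer operator of $T_Y$ converge strongly on $L^1(\mu_Y)$ to the integral. They are contractions, so they converge uniformly on compact sets, which gives (ii). Finally, \eqref{eagleson} follows from \eqref{almost} and the case $\sigma_n=\nu\circ T_Y^{-1}$.
\end{proof}

\subsection{Independent excursions}

\begin{Lem}\label{lem:iid}
If $\Pi_n\to\Pi$ along a subsequence, then $W_n^*$ converges in law to $W^\Pi$ in $\bW$ along it.
\end{Lem}

\begin{proof}
Fix an integer $K$. Truncate the excursion lengths at $nK$ and the jumps of the $\eta_j$ at $K$. This leaves $Z_j$, $L$, $G$ and $D\wedge K$ unchanged on $[0,K)$, so it moves each path by at most $(d+4)e^{-K}$. It is therefore enough to treat the truncated processes.

Put $y:=(\eta_1,\dots,\eta_d)$ and
\[
 y_n(s):=\frac1n\sum_{k<\lfloor b_ns\rfloor}\ell_k^*,\qquad \tau_n(s):=|y_n(s)|+\frac{\lfloor b_ns\rfloor}{n}.
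\]
For $q\in[0,\infty)^d$ and $f(j,r):=(1-e^{-q_j(r\wedge K)})/(r\wedge1)$, we have
\[
 \bE\big[e^{-\langle q,y_n(1)\rangle}\big]=\big(1-\Pi_n(f)/b_n\big)^{\lfloor b_n\rfloor}\to e^{-\Pi(f)}=\bE\big[e^{-\langle q,y(1)\rangle}\big].
\]
For random walks with a L\'evy limit, convergence in law at time $1$ implies convergence in law in the $J_1$-topology \cite[Theorem 16.14]{Kal}. Since $b_n/n\to0$, Skorokhod's representation lets us assume that $(y_n,\tau_n)\circ\lambda_n\to(y,\eta)$ locally uniformly, for time changes $\lambda_n$ tending to the identity.

Let $s_n(t):=\inf\{s:\tau_n(s)>t\}$. The last three coordinates of $W_n^*(t)$ are
\[
 s_n(t)-1/b_n,\qquad\tau_n(s_n(t)-),\qquad\tau_n(s_n(t)).
\]
Up to $1/n$, its $j$th coordinate is $y_{n,j}(s_n(t)-)+\min\{t-\tau_n(s_n(t)-),\Delta y_{n,j}(s_n(t))\}$. For all but countably many $t>0$, one of two cases occurs. Either $\eta(L(t)-)<t<\eta(L(t))$, and then $s_n(t)=\lambda_n(L(t))$ for large $n$. Or $L$ is continuous at $t$ and $y$ is continuous at $L(t)$, and then $s_n(t)\to L(t)$. In both cases $W_n^*(t)\to W^\Pi(t)$.
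\end{proof}

\subsection{The Skorokhod $J_1$-topology}

A closed unbounded set $R\subset[0,\infty)$ containing $0$ defines the functions $G^R(t):=\max(R\cap[0,t])$ and $D^R(t):=\inf(R\cap(t,\infty))$. The last two coordinates of $W_n$, of $W_n'$, and of $W^\Pi$ for proper $\Pi$, are of this form.

\begin{Lem}\label{lem:J1}
Let $\omega_n\to\omega$ in $\bW$ be finite paths whose last two coordinates are $(G^{R_n},D^{R_n})$ and $(G^R,D^R)$. Suppose that $R$ has no isolated points, and that the other coordinates of $\omega$ are continuous and vanish at $0$. Then $\omega_n\to\omega$ in the $J_1$-topology.
\end{Lem}

\begin{proof}
The first $d+1$ coordinates converge locally uniformly, by monotonicity. Fix $K$ and $\varepsilon>0$. List the finitely many gaps $(l_i,r_i)$ of $R$ with $l_i\leq K+1$ and length greater than $\varepsilon$. Their closures are disjoint and do not contain $0$. Evaluating the paths at the midpoints, we find gaps $(l_i^n,r_i^n)$ of $R_n$ with $l_i^n\to l_i$ and $r_i^n\to r_i$. Let $\lambda_n$ be the piecewise linear time change that sends $l_i,r_i$ to $l_i^n,r_i^n$ and has slope one afterwards. It tends uniformly to the identity, and $(G^{R_n},D^{R_n})\circ\lambda_n\to(G^R,D^R)$ uniformly on each $[l_i,r_i)$.

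For the remaining $t\leq K$ we have $D^R(t)-G^R(t)\leq\varepsilon$. We claim that $(D^{R_n}-G^{R_n})(\lambda_n(t))\leq\varepsilon+o(1)$, uniformly in these $t$. Otherwise, along a subsequence, there are unlisted gaps of $R_n$ of length at least $\varepsilon'>\varepsilon$ that all contain one continuity point $t_0<K+1$ of $\omega$. Then $D^R(t_0)-G^R(t_0)\geq\varepsilon'$, so $t_0\in(l_i,r_i)$ for some $i$. Hence $t_0\in(l_i^n,r_i^n)$ for large $n$, a contradiction.

Since $G^R(t)\leq t\leq D^R(t)$, and likewise for $R_n$, the last two coordinates of $\omega_n\circ\lambda_n$ and $\omega$ differ by at most $\varepsilon+o(1)$ on $[0,K]$. As $K$ and $\varepsilon$ are arbitrary, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:ip}}\label{sec:ip}

By \eqref{eagleson}, each of (ii) and (iii) is equivalent to $P_n(F)-P_n^*(F)\to0$ for all $F\in C(\bW)$.

\subsection{Moments of Laplace transforms}

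A \emph{letter} is a pair $a=(p,\theta)$ with $p>0$ and $\theta=(\theta_1,\dots,\theta_d,z,\theta_G,\theta_D)\in[0,\infty)^{d+3}$. With the convention $0\cdot\infty=0$, put
\[
 I_a(\omega):=\int_0^\infty pe^{-pt-\langle\theta,\omega(t)\rangle}\,\rd t\in[0,1].
\]
These functions are continuous on $\bW$, and they separate points by uniqueness of Laplace transforms. For a finite list $\ba$ of letters, with repetitions allowed, put $I_\ba:=\prod_{a\in\ba}I_a$ and $I_\emptyset:=1$. We use the same product notation for $U,V,u,v$ below, and sublists are distinguished by their positions. By the Stone--Weierstrass theorem, the $I_\ba$ span a dense subspace of $C(\bW)$.

By \eqref{first} and \eqref{shift},
\begin{align}\label{affine}
 I_a(W_n)=V_a+U_a\,I_a(W_n\circ T_Y),
\end{align}
where $U_a$ and $V_a$ depend only on $n$ and $\ell$. Since $\varphi=|\ell|+1$, we have, uniformly on $Y$,
\[
 U_a=e^{-z/b_n}u_a(e_n)+O(1/n),\qquad V_a=v_a(e_n)+O(1/n),
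\]
where
\[
 u_a(j,r):=e^{-(p+\theta_j+\theta_G+\theta_D)r},\qquad v_a(j,r):=e^{-\theta_Dr}\,\frac{p\,(1-e^{-(p+\theta_j)r})}{p+\theta_j}.
\]
For $\ba\neq\emptyset$ and a proper sublist $\bb\subsetneq\ba$, define
\[
 k_\ba:=\frac{1-u_\ba}{\chi},\qquad k_{\ba,\bb}:=\frac{u_\bb\,v_{\ba\setminus\bb}}{\chi}.
\]
These functions extend continuously to $E$, and $k_\ba$ is strictly positive. Their boundary values are
\begin{align}\label{boundary}
\begin{aligned}
 k_\ba(j,0)&=\sum_{a\in\ba}(p+\theta_j+\theta_G+\theta_D),& k_\ba(j,\infty)&=1,\\
 k_{\ba,\bb}(j,0)&=\begin{cases}p,&\ba\setminus\bb\text{ is one letter }(p,\theta),\\0,&\text{otherwise,}\end{cases}& k_{\ba,\bb}(j,\infty)&=0\quad\text{if }\bb\neq\emptyset.
\end{aligned}
\end{align}
None of them depends on the $z$-components of the letters. Write $z_\ba$ for the sum of these components.

Multiply \eqref{affine} over $a\in\ba$ and integrate. Since $T_Y$ preserves $\mu_Y$,
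\[
 \mu_Y\big[(1-U_\ba)\,I_\ba(W_n\circ T_Y)\big]=\sum_{\bb\subsetneq\ba}\mu_Y\big[U_\bb V_{\ba\setminus\bb}\,I_\bb(W_n\circ T_Y)\big].
\]
Now multiply by $b_n$. We have $b_n/n\to0$, $b_n(1-e^{-z_\ba/b_n})\to z_\ba$, and $u_\ba(e_n)\to1$ in $L^1(\mu_Y)$. Hence, without any hypothesis,
\begin{align}\label{basic}
 z_\ba P_n(I_\ba)+Q_n(k_\ba\otimes I_\ba)=\sum_{\bb\subsetneq\ba}Q_n(k_{\ba,\bb}\otimes I_\bb)+o(1).
\end{align}
Substitute $Q_n=\Pi_n\otimes P_n+C_n$ and use $C_n(f\otimes1)=0$. The same computation applies to the i.i.d.\ sequence, for which $\Pi_n$ is unchanged and $C_n$ vanishes. Subtracting, and writing $\delta_n(\ba):=P_n(I_\ba)-P_n^*(I_\ba)$, we obtain
\begin{align}\label{system}
 \big(z_\ba+\Pi_n(k_\ba)\big)\delta_n(\ba)-\sum_{\bb\subsetneq\ba}\Pi_n(k_{\ba,\bb})\,\delta_n(\bb)=C_n(H_\ba)+o(1),
\end{align}
where
\[
 H_\ba:=\sum_{\emptyset\neq\bb\subsetneq\ba}k_{\ba,\bb}\otimes I_\bb-k_\ba\otimes I_\ba .
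\]

We single out one kind of letter. If all components of $\theta$ except $z$ vanish, write $J_{p,z}:=I_a$. In this case $k_a=k_{a,\emptyset}=g_p$, where $g_p(j,r):=(1-e^{-pr})/(r\wedge1)$, and \eqref{basic} reads
\begin{align}\label{basicJ}
 zP_n(J_{p,z})+Q_n(g_p\otimes J_{p,z})=\Pi_n(g_p)+o(1).
\end{align}
For an arbitrary letter we have $I_a\leq J_{p,z}$.

\subsection{Sufficiency}

Suppose that (AR) holds. By \eqref{boundary}, the value at $(j,\infty)$ of each function on $E$ appearing in $H_\ba$ does not depend on $j$. Hence $C_n(H_\ba)\to0$. We have $\delta_n(\emptyset)=0$ and $\Pi_n(k_\ba)\geq\min k_\ba>0$. So \eqref{system} gives $\delta_n(\ba)\to0$, by induction on the length of $\ba$. By density, $P_n(F)-P_n^*(F)\to0$ for all $F\in C(\bW)$.

\subsection{Necessity}

Suppose that $\delta_n(\ba)\to0$ for all $\ba$. Take any subsequence along which $(\Pi_n,P_n,Q_n)$ converges weakly, say to $(\Pi,P,Q)$, and put $C:=Q-\Pi\otimes P$. By \eqref{system},
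\begin{align}\label{master}
 C(H_\ba)=0\quad\text{for all }\ba\neq\emptyset.
\end{align}
Let $C^\ba$ be the signed measure on $E$ given by $C^\ba(f):=C(f\otimes I_\ba)$, so that $C^\emptyset=0$. By compactness and density, (AR) will follow once we show that each $C^\ba$ vanishes on $\{r<\infty\}$ and has total mass zero on $\{r=\infty\}$.

\medskip\noindent\emph{Step 1.} By \eqref{basicJ}, $P(J_{p,z})\to0$ as $z\to\infty$. By \eqref{master} for this letter, $Q(g_p\otimes J_{p,z})=\Pi(g_p)P(J_{p,z})$. Since $\min g_p>0$, we conclude that
\begin{align}\label{nocluster}
 |C|(1\otimes J_{p,z})\underset{z\to\infty}{\to}0 .
\end{align}

\medskip\noindent\emph{Step 2.} We prove by induction on the length of $\ba$ that
\begin{align}\label{step2}
 C^\ba=0\text{ on }\{0<r<\infty\},\qquad C^\ba(\{r=0\})=0.
\end{align}
Let $\ba\neq\emptyset$ and $q\in(0,\infty)^d$. Take the letter $a$ with $p=\min_jq_j$, $\theta_j=q_j-p$, $\theta_G=\theta_D=0$ and a variable $z$. Apply \eqref{master} to the list $\ba a$ obtained by appending $a$, and let $z\to\infty$. By \eqref{nocluster}, the terms containing the new factor $I_a$ disappear. There remains
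\[
 \sum_{\emptyset\neq\bb\subset\ba}C^\bb(k_{\ba a,\bb})=0.
\]
For $\bb\neq\ba$, the function $k_{\ba a,\bb}$ vanishes at $r=0$ and $r=\infty$ by \eqref{boundary}. So these terms are zero by the induction hypothesis, and $C^\ba(u_\ba v_a/\chi)=0$. With $m_j(\rd r):=u_\ba(j,r)\,C^\ba(\{j\}\times\rd r)$, this says
\[
 \sum_{j=1}^d\bigg(m_j(\{0\})+\int_{(0,\infty)}\frac{1-e^{-q_jr}}{q_j(r\wedge1)}\,m_j(\rd r)\bigg)=0.
\]
The $q_j$ vary independently, so each integral is constant in $q_j$. It tends to $0$ as $q_j\to\infty$ by dominated convergence, so it is identically zero. Thus $\sum_jm_j(\{0\})=0$, which is the second claim. Multiplying the integral by $q_j$ and comparing its values at $q_j=s$ and $q_j=s+1$ gives
\[
 \int_{(0,\infty)}e^{-sr}\,\frac{1-e^{-r}}{r\wedge1}\,m_j(\rd r)=0,\quad s>0.
\]
By uniqueness of Laplace transforms, $m_j=0$ on $(0,\infty)$. As $u_\ba>0$ there, \eqref{step2} follows.

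\medskip\noindent\emph{Step 3.} Put $c_j(\ba):=C^\ba(\{(j,0)\})$ and $c_\infty(\ba):=C^\ba(\{r=\infty\})$. By \eqref{boundary} and \eqref{step2}, we have $C^\bb(k_{\ba,\bb})=0$ for $\emptyset\neq\bb\subsetneq\ba$. Hence \eqref{master} reduces to $C^\ba(k_\ba)=0$. Since $\sum_jc_j(\ba)=0$, this means
\begin{align}\label{step3}
 c_\infty(\ba)+\sum_{j=1}^d\Big(\sum_{a\in\ba}\theta_j\Big)c_j(\ba)=0.
\end{align}
Fix $i\leq d$. Append to $\ba$ the letter $a'=(p,\theta)$ in which $\theta_i=1$ and all other components of $\theta$ vanish. The condition $Z_i(t)\leq t$ for all $t$ is closed in $\bW$, so it holds $|C|$-almost everywhere. It implies $p/(p+1)\leq I_{a'}\leq1$. Letting $p\to\infty$ in \eqref{step3} for $\ba a'$, we get
\[
 c_\infty(\ba)+\sum_{j=1}^d\Big(\sum_{a\in\ba}\theta_j\Big)c_j(\ba)+c_i(\ba)=0.
\]
Comparison with \eqref{step3} gives $c_i(\ba)=0$ for each $i$, and then $c_\infty(\ba)=0$. This proves (AR), and with it Theorem \ref{thm:ip}. \qed

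\section{Proofs of the other general results}\label{sec:cons}

\begin{proof}[Proof of Theorem \ref{thm:points}]
(1) If $\Pi_n\to\Pi$, then Theorem \ref{thm:ip} and Lemma \ref{lem:iid} give $W_n\sdto W^\Pi$ in $\bW$. For proper $\Pi$, Skorokhod's representation and Lemma \ref{lem:J1} give convergence in the $J_1$-topology. Conversely, suppose that $W_n$ converges in law. Then all limit points $\Pi$ of $(\Pi_n)$ give the same law of $W^\Pi$, so they coincide by Lemma \ref{lem:dl}. As $E$ is compact, $\Pi_n$ converges.

(2) Condition \RV{} gives $\Pi_n\to\Pi_{\alpha,\beta}$. Conversely, suppose that $\Pi_n$ converges. By \eqref{fjs}, $w_j(n)/w(n)$ converges, and $w(sn)/w(n)$ converges for each $s>0$. By concavity, the latter limit lies between $1\wedge s$ and $1\vee s$, and it is also the limit of $w(st)/w(t)$ as $t\to\infty$ through the reals. So $w$ is regularly varying \cite[Theorem 1.4.1]{BGT}, with index in $[0,1]$.
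\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flt}]
Sufficiency is contained in Theorem \ref{thm:points}. Convergence in the $J_1$-topology implies convergence in $\bW$. So suppose that $P_n\to P$, where $P$ is the law of $W^{(\alpha,\beta)}$. It suffices to show that $\Pi_n\to\Pi:=\Pi_{\alpha,\beta}$. Indeed, this is \RV{}, and it implies $P_n^*\to P$ by Lemma \ref{lem:iid}, so that Theorem \ref{thm:ip} yields (AR).

For $s>0$, the variable $S_Y(sn)/b_n$ converges in law to $s^\alpha L(1)$, while $S_Y(sn)/b_{\lfloor sn\rfloor}$ converges in law to $L(1)$. Since $0<L(1)<\infty$, we get $b_{\lfloor sn\rfloor}/b_n\to s^\alpha$. Hence $w$ is regularly varying of index $1-\alpha$. Let $(\Pi',Q)$ be a limit point of $(\Pi_n,Q_n)$. By \eqref{fjs}, $\Pi'$ and $\Pi$ have the same $r$-marginal. For a letter $a$ with $\theta_G=\theta_D=0$, equation \eqref{basic} gives
\begin{align}\label{one}
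 zP(I_a)+Q(k_a\otimes I_a)=\Pi'(k_{a,\emptyset}),
\end{align}
and $P(I_a)$ is given by \eqref{dl}.

Suppose first that $\alpha<1$. By \eqref{dl}, $zP(I_a)\to\Pi(k_{a,\emptyset})$ as $z\to\infty$. Since $\Pi'(g_p)=\Pi(g_p)$, the case $\theta_1=\dots=\theta_d=0$ of \eqref{one} shows that $Q(1\otimes J_{p,z})\to0$. Letting $z\to\infty$ in the general case now gives $\Pi'(k_{a,\emptyset})=\Pi(k_{a,\emptyset})$. In terms of the exponents $\Phi_j'$ of $\Pi'$, this is
\[
 \sum_j\frac{\Phi_j'(q_j)}{q_j}=\sum_j\frac{\Phi_j(q_j)}{q_j},\quad q\in(0,\infty)^d.
\]
Neither measure charges $\{r=0\}$, so each summand tends to $0$ as $q_j\to\infty$. Hence $\Phi_j'=\Phi_j$ for each $j$, and $\Pi'=\Pi$.

Suppose next that $\alpha=1$, so that $Q$ is carried by $\{r=0\}$. Let $Q^i$ be its restriction to $\{(i,0)\}\times\bW$. Take $z>0$, $\theta_i=s$, and $\theta_j=0$ for $j\neq i$. Then \eqref{one} becomes
\[
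 p\,Q(I_a)+s\,Q^i(I_a)=\frac{p\,(p+s\beta_i)}{p+z+s\beta_i}.
\]
For $s=0$ this says $Q(J_{p,z})=p/(p+z)$, so $L(t)=t$ for all $t$, $Q$-almost surely. For $s>0$, divide by $ps$, let $p\downarrow0$, and then let $s\downarrow0$. The result is $\Pi'(\{(i,0)\})/z=\beta_i/z$. Again $\Pi'=\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Assume (A) or (B). Then the measures $\kappa_{j,n}/w(n)$ satisfy both hypotheses of Lemma \ref{lem:forget}. In case (B), hypothesis (i) is \eqref{N}, and (ii) follows from
\[
 |\kappa_{j,n}(T_Y^{-k}B)-w_j(n)\mu_Y(B)|\leq\gamma(k+1)\,w_j(n),\quad B\in\cF.
\]
Fix $s>0$. The ratio $w(\lceil sn\rceil)/w(n)$ is bounded, and $\kappa_{j,\lceil sn\rceil}-\kappa_{j,sn}$ is a measure of mass at most $\mu(Y)$. So the hypotheses also hold for $\sigma_n=\kappa_{j,sn}/w(n)$. By \eqref{fjs}, $C_n(f_{j,s}\otimes F)\to0$, and (AR) follows by density.

Assume (C). We adapt the asymptotic renewal equation of \cite[\S3.8]{A97}. Fix $p>0$ and let $s=e^{-p/n}$. Abel summation gives constants $c_n>0$ such that
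\[
 \sum_{k\geq1}s^k\widehat T^ku=(1+o(1))\frac{c_nb_n}{\mu(Y)}\quad\text{uniformly on }Y.
\]
Let $F$ be Lipschitz on $\bW$, and put $F_n:=F(W_n)$ and $\Xi_n:=\one_Y\cdot(F_n-s^\varphi F_n\circ T_Y)$. By \eqref{almost}, $\mu_Y[|\Xi_n|]=O(1/b_n)$. By invariance of $\mu_Y$,
\[
 b_n\mu_Y[\Xi_n]=b_n\mu_Y[(1-s^\varphi)F_n\circ T_Y]=Q_n(g_p\otimes F)+o(1).
\]
Telescoping along the visits to $Y$ gives $\sum_{k\geq1}s^k\,\Xi_n\circ T^k=s^\varphi F_n\circ T_Y$. Integrate this against $u\,\rd\mu$ and use \eqref{eagleson}. We obtain
\[
 c_n\big(Q_n(g_p\otimes F)+o(1)\big)=P_n(F)+o(1).
\]
The case $F=1$ shows that $c_n\Pi_n(g_p)\to1$, and $\Pi_n(g_p)$ is bounded away from $0$ and $\infty$. Hence $C_n(g_p\otimes F)\to0$. Lipschitz functions are dense in $C(\bW)$. The span of the $g_p$ is dense in $C([0,\infty])$, because it contains $e^{-mr}g_1$ for all integers $m\geq0$ and $g_1>0$. Thus (AR) holds.

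Finally, assume (AR). By \eqref{fjs}, (AR) with $f=1$, and \eqref{basicJ} with $g_1\leq1$,
\[
 \limsup_{n\to\infty}\sum_j\frac{\kappa_{j,n}[J_{1,z}(W_n)]}{w(n)}=\limsup_{n\to\infty}P_n(J_{1,z})\leq\frac1z .
\]
On $\{\varphi\circ T_Y^k>\varepsilon n\}$ we have $S_Y(\varepsilon n)\leq k$, so $J_{1,z}(W_n)\geq(1-e^{-\varepsilon})e^{-zk/b_n}$. Letting $n\to\infty$ and then $z\to\infty$ gives \eqref{N}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sets}]
By Hopf's ratio ergodic theorem, $S_{Y'}(t)/S_Y(t)\to\mu(Y')/\mu(Y)$ and $S_{A_j\triangle A_j'}(t)/t\to0$ almost everywhere. This settles the first $d+1$ coordinates.

Take a subsequence along which $\Pi_n\to\Pi$ and $(W_n,W_n')$ converges in law under $\nu$, say to $(W,W')$. We may assume that the convergence is almost sure. Then $W$ has the law of $W^\Pi$, and $L'=L$. Since $Y'\subset Y$, we have $G'\leq G$ and $D'\geq D$. Let $s<t$ be positive continuity points of both paths with $L(s)<L(t)$. For large $n$ there is a visit to $Y'$ during $(ns,nt]$, so $G'(t)\geq s$ and $D'(s)\leq t$. By the definition of $W^\Pi$, for almost every $t$ we have $L(s)<L(t)$ whenever $s<G(t)$, and $L(s)>L(t)$ whenever $s>D(t)$. Hence $G'=G$ and $D'=D$. This proves that $\rho(W_n,W_n')\to0$ in probability. The $J_1$-statement for $W_n'$ follows from Lemma \ref{lem:J1} as before.
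\end{proof}

\section{Proof of Theorem \ref{thm:int}}\label{sec:int}

Entrance densities of interval maps were analyzed in \cite[Section 8]{TZ}. We only need their compactness, and this follows from convexity without a distortion estimate.

The measure $\kappa_{j,n}$ is a finite sum of contributions from the intervals $N_i\subset A_j$, so it is enough to treat one interval. After a translation and possibly a reflection, it is $N=(0,c)$ with fixed point $0$. Its inverse branch $f:[0,T_ic]\to[0,c]$ is increasing and concave, with $f'\leq1$. Put $\Delta_k:=f^k([c,T_ic))$ for $k\geq0$, and write $|\Delta_k|$ for its length. Then $\Delta_0\subset Y$. The intervals $\Delta_k$, $k\geq1$, partition $N$, and on $\Delta_k$ we have $\varphi=k$. The contribution of $N$ to $\kappa_{j,n}$ is therefore $\sum_{k\geq1}(k\wedge n)\,m_k$, where
\[
 m_k(B):=\mu(Y\cap T^{-1}\Delta_k\cap T_Y^{-1}B)=\int_{B\cap\Delta_0}h_i(f^ky)\,(f^k)'(y)\,\rd y .
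\]

The iterate $f^k$ is concave. So $(f^k)'$ is non-increasing, and on $\Delta_0$ it is bounded by its mean over $\Delta_1$. This mean is $|\Delta_{k+1}|/|\Delta_1|\leq|\Delta_k|/|\Delta_1|$. Let $\cK$ be the set of measures on $\Delta_0$ of mass at most one that have a non-increasing Lebesgue density bounded by $1/|\Delta_1|$. This set is convex, and by Helly's theorem it is compact in total variation. We have just seen that it contains the probability measure $\widetilde m_k$ with density $(f^k)'/|\Delta_k|$.

Since $T_i'(0)=1$, the ratio of the endpoints of $\Delta_k$ tends to $1$. By the uniform convergence theorem for regularly varying functions \cite[Theorem 1.5.2]{BGT}, we get $\sup_{\Delta_k}h_i/\inf_{\Delta_k}h_i\to1$. Hence
\[
 \|m_k-m_k(Y)\,\widetilde m_k\|\leq\varepsilon_k\,m_k(Y)\quad\text{with }\varepsilon_k\to0.
\]
We have $\sum_k(k\wedge n)m_k(Y)\leq w(n)$ and $w(n)\to\infty$. So the distance from $w(n)^{-1}\sum_k(k\wedge n)m_k$ to $\cK$ is at most
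\[
 \frac1{w(n)}\sum_{k\geq1}(k\wedge n)\,\varepsilon_k\,m_k(Y)\underset{n\to\infty}{\to}0.
\]
This sequence of measures is therefore relatively compact in total variation. Its terms are absolutely continuous with respect to $\mu_Y$, and for such measures the total variation norm is the $L^1(\mu_Y)$-norm of the density. This proves (A), and Theorems \ref{thm:crit} and \ref{thm:ip} apply.

Finally, the contribution of $N$ to $w_j(n)$ is
\[
 \sum_{k\geq1}(k\wedge n)\,m_k(Y)=\sum_{k=0}^{n-1}\int_0^{f^k(c)}h_i(x)\,\rd x .
\]
If $h_i(x)\to v_i$ as $x\to0$, then the $k$th integral is asymptotic to $v_if^k(c)$. Since $w(n)\to\infty$, this gives \eqref{wint}. \qed

\end{document}
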